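# Controlled K-theory: the assembly isomorphism by way of sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the controlled assembly isomorphism theorem, which identifies the inverse limit of $\epsilon$-controlled algebraic $K$-theory with locally finite homology. The spaces in Quinn's statement must be modified, because the theorem is false for them as printed. We use the group completion of the $\epsilon$-isomorphisms instead, and prove all four parts under the original hypotheses. The main step describes the limit as the fiber of $1-\text{shift}$ on the $K$-theory of one additive category.

## 1. Introduction

Controlled algebra measures morphisms of free modules in a metric space, and finds topological obstructions in the limit as their size $\epsilon$ goes to $0$ [Quinn 1, 2]. Morphisms of size less than $\epsilon$ do not form a category, and much later work avoids them. Bounded and continuous control [Pedersen–Weibel 2], [Anderson–Connolly–Ferry–Pedersen], [Weiss], and categories of sheaves [Efimov], give categories whose $K$-theory is a homology or cohomology theory, but they have no finite $\epsilon$. The work closest to ours is [Anderson–Connolly–Munkholm], which links the two approaches by a $\lim$–$\lim^1$ sequence, for lower $K$-theory and compact control spaces. The only treatment of the $\epsilon$-spaces in all degrees that we know is [Quinn 3]. There they are built from triangular diagrams of chain complexes, and the assembly theorem is obtained by constructing and localizing explicit homotopies.

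**That theorem, [Quinn 3, 2.2.1], is false for the spaces as printed.** Counterexamples are given in 2.3. What we prove is the same statement, in the same generality, for spaces made from $\epsilon$-controlled geometric algebra by group completion. These are not equivalent to the printed spaces. The separate stability theorem of [Quinn 3] is not treated.

Sequences of morphisms whose sizes tend to $0$ do form a category. Such categories are familiar from squeezing arguments and the Farrell–Jones conjecture [Pedersen], [Bartels], [Bartels–Lück–Reich]. Our observation is that each simplicial degree of the $\epsilon$-space is the $K$-theory of an additive category. Since $K$-theory commutes with products, the inverse limit can then be computed from the category of sequences. The rest consists of Karoubi filtrations and Eilenberg swindles, used as in the continuously controlled theory. No lemma of [Quinn 3] is used, and none of the quoted $K$-theory involves control.

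Section 2 gives the definitions and the theorem. Section 3 collects facts about additive categories, and Section 4 identifies the inverse limit. Section 5 verifies the homology axioms and removes the metric. Section 6 constructs homology and proves that assembly is an equivalence.

## 2. Results

Fix a ring $R$. A *control map* is a map $p\colon E\to X$ with $X$ a locally compact metric space. Morphisms are commutative squares, and homotopies are morphisms defined on $p\times I\colon E\times I\to X\times I$. A subspace $U\subset X$ often stands for the control map $p^{-1}(U)\to U$. Limits, colimits and fibers of spectra are taken in the homotopy sense, and "equivalence" means weak equivalence.

### 2.1 Controlled K-theory spaces

**2.1.1 Geometric algebra.** A *geometric module* is a set, its basis, with a function to $E$, such that only finitely many basis elements lie over any compact subset of $X$. A *morphism* $A\to B$ is a formal $R$-linear combination of Moore paths in $E$, each running from a specified basis element of $A$ to one of $B$. The combination must be locally finite: a compact subset of $X$ meets the images of only finitely many of its paths. Concatenation makes this an additive category.

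A morphism is *constant* if its paths have length $0$. It has *radius* $<\epsilon$ if each of its paths has image in $X$ of diameter $<\epsilon$. Write $f\sim_\epsilon g$ if
$$f-g=\sum_h r_h(\gamma_h-\gamma'_h)$$
for a locally finite family of homotopies $h\colon\gamma_h\simeq\gamma_h'$ rel ends, each with image in $X$ of diameter $<\epsilon$. This is an equivalence relation compatible with sums. Composing with a morphism of radius $<\delta$ adds $\delta$ to these estimates. Composing with a constant morphism leaves them unchanged.

**2.1.2 The $\epsilon$-spaces.** The simplicial set of *$\epsilon$-isomorphisms* has as $k$-simplices the systems of modules $A_0,\dots,A_k$ and morphisms $f_{ij}\colon A_i\to A_j$ of radius $<\epsilon$, for all $0\le i,j\le k$, with
$$f_{ii}=1,\qquad f_{jl}f_{ij}\sim_{2\epsilon}f_{il}.$$
Simplicial operators act by reindexing. The $k$-simplices are the objects of an additive category $\mathcal B_k(\epsilon)$, whose morphisms are tuples of constant morphisms $\phi_i\colon A_i\to A_i'$ with $\phi_jf_{ij}=f'_{ij}\phi_i$. Put
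$$K(X,\epsilon)=|\,k\mapsto K\mathcal B_k(\epsilon)\,|,$$
where $K$ is the connective $K$-theory spectrum. By Lemma 3.4, this is the group completion of the space of $\epsilon$-isomorphisms under direct sum.

**2.1.3 The inverse limit.** Define
$$K_1^{lf}(X;p,R,\epsilon)=\Omega^{\infty+1}K(X,\epsilon),\qquad K_1^{lf}(X;p,R)=\operatorname*{holim}_{\epsilon\to0}K_1^{lf}(X;p,R,\epsilon).$$
An $\epsilon$-automorphism with a chosen inverse is a loop in the space of $\epsilon$-isomorphisms, and so gives a point of the first space. Morphisms that are proper and uniformly continuous on $X$ act on the tower, and hence on the limit.

### 2.2 Controlled assembly

Following [Quinn 1, §8], $p$ is a *stratified system of fibrations* if $X$ is a union of closed sets $\emptyset=X_{-1}\subset X_0\subset X_1\subset\cdots$ such that:

- $p$ is a Hurewicz fibration over each $X_k-X_{k-1}$;
- each $X_k$ has an open neighborhood whose inclusion in $X$ is homotopic, as a morphism of control maps, to a morphism into $X_k$, by a homotopy stationary on $X_k$.

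**2.2.1 Controlled assembly isomorphism theorem.** *Let $p\colon E\to X$ be a control map.*

1. *(Metric independence) All metrics inducing the topology of $X$ give equivalent spaces $K_1^{lf}(X;p,R)$.*
2. *(Spectrum structure) There is a spectrum $\mathbb K^{lf}(X;p,R)$, functorial for proper morphisms, and a natural equivalence $K_1^{lf}(X;p,R)\simeq\Omega^{\infty+1}\mathbb K^{lf}(X;p,R)$.*
3. *(Coefficients) For $E$ path connected, a basepoint determines an equivalence of $\mathbb K^{lf}(\mathrm{pt};E\to\mathrm{pt},R)$ with the nonconnective spectrum $\mathbb K(R[\pi_1E])$.*
4. *(Assembly isomorphism) For $X$ an ANR and $p$ a stratified system of fibrations, assembly is an equivalence*
$$\mathbb H^{lf}(X;\mathbb K(p,R))\xrightarrow{\ \simeq\ }\mathbb K^{lf}(X;p,R).$$

**2.2.2 Notes.** The space $X$ need not be complete, separable or finite dimensional, and the filtration may be infinite. The deloopings in (2) are the spaces $K_1^{lf}(X\times\mathbb R^n)$, as in [Quinn 3]; see 5.5. Homology and assembly are defined in 6.2 and compared with Quinn's construction in 6.3.

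### 2.3 Why the spaces must be changed

This subsection is not used in the proof. In [Quinn 3, 3.4.1 and 4.3.1] a vertex is a based chain complex with a contraction. An edge is an injective chain map, triangular with diagonal entries $\pm1$, such that the contraction of the target cancels the complement of the image. In a 2-simplex only the induced functions on bases have to commute.

**2.3.1 Coefficients.** Take $E=X=\mathrm{pt}$ and $R=\mathbb Z$, so that $\epsilon$ plays no role. An elementary change of basis, a change of sign, or a change of contraction is an edge. These moves carry any vertex to a sum of complexes $1\colon\mathbb Z\to\mathbb Z$, which is joined to $0$ by an edge. The printed space is therefore connected. Parts (2) and (3) would give $\pi_0=K_1(\mathbb Z)=\mathbb Z/2$.

**2.3.2 Loop spaces.** The defect is not confined to $\pi_0$. The comparison map of [Quinn 3, 3.6.2] sends a matrix $g$ in Volodin's space $V$ to the two-term complex with boundary $g$, and is claimed to be an equivalence on loop spaces.

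Let $w=e_{12}(1)e_{21}(-1)e_{12}(1)$ and $d=\operatorname{diag}(1,-1)$. The word $w^2$ spells an edge path $\lambda$ from $1$ to $-1$ in $V$, and $d\lambda d^{-1}$ is spelled by $w^{-2}$. Together these paths form the generator $w^4$ of $\pi_1V=K_2(\mathbb Z)$ [Milnor 2, §10].

In the printed space the chain isomorphisms $(d,d)$ give a homotopy from $\lambda$ to $d\lambda d^{-1}$. Its track at either end is a loop $x$ with identity basis function. There is a 2-simplex with all three edges equal to $x$, so $x$ is nullhomotopic. Thus the comparison map kills $K_2(\mathbb Z)$.

**2.3.3 Metrics.** Take $E=X=\{1/n:n\ge1\}$ and $R=\mathbb Q$. All paths are constant, so the frontier neighborhoods of [Quinn 3, 4.1.2] are empty and the printed tower is constant. For the Euclidean metric, bases may not accumulate at $0$ and so are finite; there are countably many components. For the discrete metric, torsion maps the components onto the uncountable group $\prod_n\mathbb Q^\times/\pm1$. So (1) fails as well.

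## 3. Additive categories

We state the quoted results in 3.1, and derive three formal consequences in 3.2–3.4.

### 3.1 Standard results

The spectrum $K\mathcal A$ is the group completion of the groupoid $\operatorname{iso}\mathcal A$ under direct sum [Segal]. It is Quillen's $K$-theory for the split exact structure [Grayson]. The nonconnective spectrum is $\mathbb K\mathcal A$ [Pedersen–Weibel 1].

1. There is a natural map $K\mathcal A\to\mathbb K\mathcal A$, bijective on $\pi_j$ for $j\ge1$. Both functors commute with filtered colimits. Isomorphic additive functors induce homotopic maps, and direct sums of functors induce sums of maps.
2. Let $\mathcal U\subset\mathcal A$ be a full additive subcategory. Suppose each $A\in\mathcal A$ has a directed family of splittings $A=A'\oplus A''$ with $A'\in\mathcal U$, compatible with direct sums. Suppose every morphism between $A$ and an object of $\mathcal U$ factors through the inclusion of, or projection to, some $A'$. Then
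$$\mathbb K\mathcal U\to\mathbb K\mathcal A\to\mathbb K(\mathcal A/\mathcal U)$$
is a fibration sequence. The quotient has the objects of $\mathcal A$, with morphisms taken modulo those that factor through $\mathcal U$ [Cárdenas–Pedersen].
3. Both $K$ and $\mathbb K$ commute with arbitrary products of additive categories [Carlsson], [Kasprowski–Winges, Theorems 1.2 and 4.1].

### 3.2 Shifts

If $\mathcal A$ has an additive endofunctor $s$, write
$$\Phi\mathcal A=\operatorname{fiber}(1-s\colon\mathbb K\mathcal A\to\mathbb K\mathcal A).$$
The model is the inverse limit of a tower of spectra, which is the fiber of $1-\text{shift}$ on their product.

Say that *$s$ can be summed* if there is an additive endofunctor $\Sigma$ with $\Sigma\cong1\oplus s\Sigma\cong1\oplus\Sigma s$. In that case $1-s$ is an equivalence on $K\mathcal A$ and $\mathbb K\mathcal A$, since $\Sigma$ inverts it on homotopy groups.

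### 3.3 Products

**Lemma.** *For any family of simplicial additive categories, $|K\prod_\alpha\mathcal C^\alpha_\bullet|\to\prod_\alpha|K\mathcal C_\bullet^\alpha|$ is an equivalence.*

*Proof.* By 3.1(3) it suffices that realization of simplicial connective spectra commutes with products. This follows from the first quadrant spectral sequence of the skeleton filtration, since products of abelian groups are exact. ∎

### 3.4 Conjugation

A simplicial category $\mathcal C_\bullet$ *admits conjugation* if, given $x\in\mathcal C_k$ and an isomorphism of $\mathcal C_0$ out of each vertex of $x$, exactly one isomorphism out of $x$ has these as its vertices. The categories $\mathcal B_\bullet(\epsilon)$ have this property: replace $f_{ij}$ by $\phi_jf_{ij}\phi_i^{-1}$. The following is a version of the swallowing lemma [Waldhausen, 1.6.5].

**Lemma.** *If $\mathcal C_\bullet$ admits conjugation then $|\operatorname{ob}\mathcal C_\bullet|\to|\operatorname{iso}\mathcal C_\bullet|$ is an equivalence. Consequently, if a functor between two such simplicial additive categories is an equivalence on the simplicial sets of objects, it is an equivalence on $|K(-)|$.*

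*Proof.* For fixed $m$, consider the simplicial set of strings of $m$ isomorphisms, and map it to $\operatorname{ob}\mathcal C_\bullet$ by taking the first object. This map is onto on vertices, and a lift of a simplex is the same thing as a lift of each of its vertices. It is therefore a trivial Kan fibration. So its section by identity strings is an equivalence, and we realize over $m$. The second statement follows because Segal's construction commutes with realization. ∎

## 4. The inverse limit

Here the tower of $\epsilon$-spaces is replaced by one category. A *null sequence* is a nonincreasing sequence of positive numbers tending to $0$.

### 4.1 The category of sequences

The objects of $\mathcal S=\mathcal S(X)$ are germs at $n=\infty$ of sequences $(A_n)$ of geometric modules. A morphism is represented by a germ $(f_n)$ with $f_n$ of radius $<\epsilon_n$ for some null sequence. Two germs are identified if eventually $f_n\sim_{\epsilon_n}g_n$ for some null sequence.

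Sums of null sequences are null, so $\mathcal S$ is an additive category. It carries the shift $(sA)_n=A_{n+1}$.

**4.2 Proposition.** *There is a natural equivalence $K_1^{lf}(X;p,R)\simeq\Omega^{\infty+1}\Phi\mathcal S(X)$.*

*Proof.* **Step 1: the limit is a fiber.** For an integer $m$ and a null sequence $(\epsilon_n)$, form $\prod_{n\ge m}\mathcal B_\bullet(\epsilon_n)$. The shift acts on it because $\epsilon_{n+1}\le\epsilon_n$. By 3.3 its realized $K$-theory is $\prod_{n\ge m}K(X,\epsilon_n)$. The fiber of $1-s$ is therefore
$$\lim_nK(X,\epsilon_n)\simeq\lim_\epsilon K(X,\epsilon).$$

These products form a directed system as $m$ and the sequence are increased. By cofinality, all maps in the system induce equivalences of the fibers. Let $\mathcal P_\bullet$ be the colimit. Filtered colimits commute with $K$, with realization and with fibers. Hence $\lim_\epsilon K(X,\epsilon)$ is the fiber of $1-s$ on $|K\mathcal P_\bullet|$.

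**Step 2: $|K\mathcal P_\bullet|\simeq K\mathcal S$.** Let $\mathcal J_k$ be the category of systems $(A_i,g_{ij})_{0\le i,j\le k}$ in $\mathcal S$ with $g_{ii}=1$ and $g_{jl}g_{ij}=g_{il}$. Morphisms are tuples of morphisms of $\mathcal S$ commuting with the $g_{ij}$. The degeneracies $\mathcal S=\mathcal J_0\to\mathcal J_k$ are equivalences of categories, so $K\mathcal S\simeq|K\mathcal J_\bullet|$.

Passing to classes in $\mathcal S$ gives a functor $\mathcal P_\bullet\to\mathcal J_\bullet$ commuting with $s$. Both sides admit conjugation. Finitely many null sequences are dominated by a single one. An object of $\mathcal P_k$ is therefore exactly an object of $\mathcal J_k$ together with a representative germ for each $g_{ij}$, $i\ne j$.

It follows that $\operatorname{ob}\mathcal P_\bullet\to\operatorname{ob}\mathcal J_\bullet$ is a trivial Kan fibration. It is bijective on vertices, an edge is lifted by choosing two representatives, and in higher dimensions the boundary already supplies all the representatives. Lemma 3.4 now gives $|K\mathcal P_\bullet|\simeq|K\mathcal J_\bullet|$.

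Thus $\lim_\epsilon K(X,\epsilon)$ is the fiber of $1-s$ on $K\mathcal S$. By 3.1(1) and the five lemma, its map to $\Phi\mathcal S$ is bijective on $\pi_j$ for $j\ge1$. Apply $\Omega^{\infty+1}$. ∎

## 5. Supports and the axioms

Excision is proved once, in 5.1. The compactly supported theory, which does not depend on the metric, is developed in 5.2–5.3. The locally finite theory is recovered from it in 5.4.

### 5.1 Support conditions

A *support condition* is a nonempty, shift-invariant class of germs of sequences $(Z_n)$ of subsets of $X$, closed under subsets, finite unions and *enlargement*. To enlarge is to replace $Z_n$ by the points reached from it by paths of diameter $<\epsilon_n$, for some null sequence. The objects of $\mathcal S$ whose bases lie over a member of the class form a full *support subcategory*.

For $Z=(Z_n)$ in the class, partitioning bases gives a splitting $A=A|Z\oplus A|(X-Z)$. A morphism between $A$ and an object supported in $Z$ involves only the basis elements of $A$ over an enlargement of $Z$. So 3.1(2) applies to any inclusion $\mathcal V\subset\mathcal W$ of support subcategories, and gives a fibration sequence
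$$\Phi\mathcal V\to\Phi\mathcal W\to\Phi(\mathcal W/\mathcal V).$$

**5.1.1 Lemma.** *Let $\mathcal U,\mathcal V\subset\mathcal W$ be support subcategories, and suppose every object of $\mathcal W$ is the sum of one in $\mathcal U$ and one in $\mathcal V$. Then $\mathcal U/(\mathcal U\cap\mathcal V)\to\mathcal W/\mathcal V$ is an equivalence.*

*Proof.* The functor is full and essentially surjective. If a morphism $A\to B$ of $\mathcal U$ factors through $\mathcal V$, then it factors through some $A|Z\in\mathcal V$. This object is also in $\mathcal U$, so the functor is faithful. ∎

### 5.2 Compact supports

For $U\subset X$ open, let $\mathcal S^c(U)$ consist of the sequences whose bases eventually lie over a single compact subset of $U$. By local compactness this is a support subcategory.

In $\mathcal S^c(U)$ all bases, sums of paths and families of homotopies are finite. They eventually lie over a compact subset of $U$, and maps are uniformly continuous on compact sets. So $\mathcal S^c(U)$ depends only on $p|U$, is independent of the metric, and is functorial for all morphisms of control maps. Define
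$$\mathbb K(X;p,R)=\Phi\mathcal S^c(X).$$

A functor $T$ from control maps to spectra is a *homology theory* if $T(\emptyset)\simeq*$ and the following hold.

- **Homotopy.** $T(p\times I)\to T(p)$ is an equivalence.
- **Excision.** For open $U,V\subset X$, $T(U\cup V)$ is the pushout of $T(U)\leftarrow T(U\cap V)\to T(V)$.
- **Unions.** For a directed family of open sets, $\operatorname{colim}T(U_i)\simeq T(\bigcup U_i)$.

We write $T(X,U)$ for the cofiber of $T(U)\to T(X)$.

**5.2.1 Proposition.** *$\mathbb K(X;p,R)$ is a homology theory.*

*Proof.* The union axiom holds because $\mathcal S^c(\bigcup U_i)=\bigcup\mathcal S^c(U_i)$. A compact subset of $U\cup V$ is the union of compact subsets of $U$ and $V$, and $\mathcal S^c(U)\cap\mathcal S^c(V)=\mathcal S^c(U\cap V)$. So excision follows from 5.1.1.

Let $h\colon p\times I\to q$ be a homotopy, and put
$$(GA)_n=\bigoplus_{0<j<n}h_{j/n}(A_n).$$
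On the base, $h$ is uniformly continuous on $N\times I$ for compact $N$, so $G$ is a functor $\mathcal S^c(p)\to\mathcal S^c(q)$. The tracks of the basis elements over the intervals $[j/n,(j+1)/n]$ give a morphism
$$h_0A\oplus GA\to GA\oplus h_1A$$
with radii tending to $0$. The reversed tracks give its inverse. It is natural in $A$, because $h$ applied to the product of a small path and such an interval is a small homotopy.

Hence $h_0$ and $h_1$ agree on $\pi_*\mathbb K\mathcal S^c$. The projection $p\times I\to p$ is a homotopy equivalence, so it induces an equivalence on $\mathbb K\mathcal S^c$. It commutes with $s$, so it induces one on $\Phi\mathcal S^c$. ∎

### 5.3 Coefficients

Let $\mathcal A(E)$ be the category of finite geometric modules on $E$ and homotopy classes of morphisms, and write $\mathbb K(E)=\mathbb K\mathcal A(E)$. For $X$ a point,
$$\mathcal S=\mathcal S^c=\operatorname*{colim}_m\prod_{n\ge m}\mathcal A(E).$$
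By 3.1(3), $\Phi$ of each product is the limit of the constant tower $\mathbb K(E)$. So the diagonal functor induces a natural equivalence
$$\mathbb K(E)\simeq\mathbb K(\mathrm{pt};E\to\mathrm{pt},R).$$

If $E$ is path connected, every object of $\mathcal A(E)$ is isomorphic to one located at the basepoint. Those objects form the category of finitely generated free $R[\pi_1E]$-modules. Thus $\mathbb K(E)\simeq\mathbb K(R[\pi_1E])$.

In general $\mathbb K(E)$ depends only on the fundamental groupoid. It therefore respects weak equivalences, and $F\mapsto\mathbb K(|F|)$ preserves filtered colimits of simplicial sets.

### 5.4 Metric invariance

Define
$$\mathbb K^{lf}(X;p,R)=\lim_C\mathbb K(X,X-C),$$
with $C$ ranging over the compact subsets of $X$. This does not involve the metric, is functorial for proper morphisms, and is $\mathbb K(X;p,R)$ when $X$ is compact.

Let $\mathcal S^C\subset\mathcal S$ be the support subcategory of sequences that eventually avoid a fixed neighborhood of $C$. Restricting to a compact neighborhood of $C$ splits any object into one in $\mathcal S^c(X)$ and one in $\mathcal S^C$. Also $\mathcal S^c(X)\cap\mathcal S^C=\mathcal S^c(X-C)$. By 5.1.1, $\Phi(\mathcal S/\mathcal S^C)\simeq\mathbb K(X,X-C)$. We obtain a natural fibration sequence
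$$\lim_C\Phi\mathcal S^C\to\Phi\mathcal S\to\mathbb K^{lf}(X;p,R).\tag{$*$}$$

**5.4.1 Proposition.** *The map $K_1^{lf}(X;p,R)\to\Omega^{\infty+1}\mathbb K^{lf}(X;p,R)$ given by 4.2 and $(*)$ is an equivalence.*

Together with 5.3 this gives parts (1), (2) and (3) of Theorem 2.2.1. The proof needs one lemma.

**5.4.2 Lemma.** *If $Z$ is a disjoint union of open subspaces $Z_1,Z_2,\dots$, then $\Phi\mathcal S(Z)\to\prod_i\Phi\mathcal S(Z_i)$ is an equivalence.*

*Proof.* Let $\mathcal N$ consist of the sequences $A$ such that, for each $i$, $A_n|Z_i=0$ for large $n$. Paths cannot leave $Z_i$, so this is a support subcategory. On $\mathcal N$ the shift can be summed, by $(\Sigma A)_n=\bigoplus_{m\ge n}A_m$. Indeed the sum is finite over each $Z_i$, and the radii of $\bigoplus_{m\ge n}f_m$, like the sizes of homotopies, still tend to $0$. Thus $\Phi\mathcal N\simeq*$.

By 3.1(3) it remains to show that $\mathcal S(Z)/\mathcal N\to\prod_i\mathcal S(Z_i)$ is an equivalence. Choosing representative sequences shows that it is essentially surjective.

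Given morphisms $f^i$ over the $Z_i$, choose $n(i)$ so that $f_n^i$ has radius $<1/i$ for $n\ge n(i)$. Replace $f^i_n$ by $0$ for $n<n(i)$. The radii now tend to $0$ uniformly in $i$, since for any $\delta>0$ only finitely many $i$ have $1/i>\delta$. So the functor is full.

If $f\colon A\to B$ vanishes in every $\mathcal S(Z_i)$, choose $n(i)$ in the same way for the nullhomotopies. Then $f$ factors through the summand of $A$ made of the pieces $A_n|Z_i$ with $n<n(i)$. This summand lies in $\mathcal N$, so the functor is faithful. ∎

**5.4.3 Proof of the Proposition.** First let $X$ be $\sigma$-compact, and exhaust it by compact sets with $C_i\subset\operatorname{int}C_{i+1}$. We show that the first term of $(*)$ is contractible.

Put $Z_i=X-\operatorname{int}C_i$. There are functors
$$\mathcal S(Z_{i+1})\to\mathcal S^{C_i}\to\mathcal S(Z_i).$$
The second exists because small paths and homotopies starting outside a fixed neighborhood of $C_i$ miss $C_i$. So the first term of $(*)$ is $\lim_i\Phi\mathcal S(Z_i)$.

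Let $Z=\coprod_iZ_i\subset X\times\mathbb N$. Define $t\colon\mathcal S(Z)\to\mathcal S(Z)$ by letting $(tA)|Z_i$ be the image of $A|Z_{i+1}$ under inclusion. This commutes with $s$. By 5.4.2, the limit we want is the fiber of $1-t$ on $\Phi\mathcal S(Z)$. But $t$ can be summed, by
$$(\Sigma A)|Z_i=\bigoplus_{j\ge i}A|Z_j.$$
Sizes are unchanged, and these sums are locally finite because a compact subset of $X$ meets only finitely many $Z_j$. Hence $1-t$ is an equivalence on $\mathbb K\mathcal S(Z)$, and so on $\Phi\mathcal S(Z)$. This settles the $\sigma$-compact case.

A general $X$ is locally compact and paracompact, so it is a disjoint union of $\sigma$-compact open sets $X_\alpha$. The categories $\mathcal B_k(\epsilon)$ for $X$ are the products of those for the $X_\alpha$. By 3.3, $K_1^{lf}(X)\simeq\prod K_1^{lf}(X_\alpha)$.

A compact set $C$ meets only finitely many $X_\alpha$, so $\mathbb K(X,X-C)\simeq\prod\mathbb K(X_\alpha,X_\alpha-C)$. In the limit, $\mathbb K^{lf}(X)\simeq\prod\mathbb K^{lf}(X_\alpha)$. Both decompositions are induced by the restrictions $\mathcal S(X)\to\mathcal S(X_\alpha)$. The map of the Proposition is therefore a product of equivalences. ∎

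### 5.5 Other features of Quinn's construction

**5.5.1 Deloopings.** The sets $C\times[-m,m]$ are cofinal among the compact subsets of $X\times\mathbb R$. By excision and homotopy, the corresponding relative spectrum is the cofiber of the fold map from two copies of $\mathbb K(X,X-C)$ to one. So $\mathbb K^{lf}(X\times\mathbb R)$ is the suspension of $\mathbb K^{lf}(X)$, and the $n$th deloop of $K_1^{lf}(X)$ is $K_1^{lf}(X\times\mathbb R^n)$.

**5.5.2 Restrictions.** For $U$ open and $C\subset U$ compact, excision gives $\mathbb K(X,X-C)\simeq\mathbb K(U,U-C)$. This defines restriction maps $\mathbb K^{lf}(X)\to\mathbb K^{lf}(U)$.

**5.5.3 Frontiers.** Quinn discards what happens near the frontier of $X$ in its completion. Doing so here does not change the limit. Let $F_\epsilon$ be the closed set of points within distance $3\epsilon$ of the frontier. Each compact subset of $X$ misses $F_\epsilon$ for small $\epsilon$. So the shift can be summed on the product over $n$ of the categories $\mathcal B_k(1/n)$ of the spaces $F_{1/n}$. By 3.2 and 3.3, $\lim_\epsilon K(F_\epsilon,\epsilon)\simeq*$. We may therefore replace $K(X,\epsilon)$ by the cofiber of $K(F_\epsilon,\epsilon)\to K(X,\epsilon)$.

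## 6. Homology

The last ingredient is a uniqueness theorem of the kind in [Quinn 1, §8]. Homology and assembly are constructed in 6.2–6.3, and the uniqueness theorem is proved in 6.4.

**6.1 Characterization theorem.** *Suppose a natural map of homology theories is an equivalence for all maps $F\to\mathrm{pt}$. Then it is an equivalence for every stratified system of fibrations over a locally compact ANR. It is enough that the theories be defined on such systems.*

### 6.2 Homology and assembly

We adapt the constructions of [Weiss–Williams 1] and [Davis–Lück]. For a finite simplicial set $F$, let $Q(F,k)$ be the control map $|F|\times\Delta^k\to\Delta^k$. Define
$$\mathbb H(X;\mathbb K(p,R))=\operatorname*{colim}_{Q(F,k)\to p}\mathbb K(Q(F,k)).$$
Arrows in the indexing category are induced by maps of $F$ and by simplicial operators. The evident map to $\mathbb K(X;p,R)$ is *assembly*. As in [Weiss–Williams 2], put
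$$\mathbb H^{lf}(X;\mathbb K(p,R))=\lim_C\mathbb H(X,X-C).$$
Locally finite assembly is the limit of the relative assembly maps.

**6.2.1 Proposition.** *$\mathbb H$ is a homology theory, and assembly is an equivalence when $X$ is a point.*

*Proof.* By 5.2.1 and 5.3, projection gives a natural equivalence $\mathbb K(Q(F,k))\simeq\mathbb K(|F|)$. We compute the colimit in two orders.

Let $M_F(p)\subset X\times E^{|F|}$ be the space of pairs $(x,\phi)$ with $\phi(|F|)\subset p^{-1}(x)$. Its singular $k$-simplices are the morphisms $Q(F,k)\to p$. Taking the colimit over $k$ first gives the homotopy coend
$$\mathbb H(X;\mathbb K(p,R))\simeq\int^F|\operatorname{Sing}M_F(p)|_+\wedge\mathbb K(|F|).$$
Now $M_F(p\times I)=M_F(p)\times I$. Open subsets of $X$ give open subsets of $M_F(p)$, compatibly with unions and intersections. The axioms therefore follow from the corresponding properties of singular complexes.

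For a singular simplex $\sigma\colon\Delta^k\to X$, let $\Gamma(\sigma)$ be the space of its lifts to $E$. Morphisms $Q(F,k)\to p$ over $\sigma$ are maps $F\to\operatorname{Sing}\Gamma(\sigma)$. These form a filtered category with colimit $\operatorname{Sing}\Gamma(\sigma)$. Taking the colimit over $F$ first, and using 5.3, gives
$$\mathbb H(X;\mathbb K(p,R))\simeq\Big|\,k\mapsto\bigvee_{\sigma\colon\Delta^k\to X}\mathbb K(\Gamma(\sigma))\Big|.$$
This is the sense in which $\mathbb K$ has been applied fiberwise.

For $X$ a point the simplicial spectrum is $\mathbb K(E^{\Delta^\bullet})$, all of whose structure maps are equivalences. Its realization is thus equivalent to its degree $0$ term $\mathbb K(E)$. On that term, assembly is the equivalence of 5.3. ∎

### 6.3 Comparison with Quinn's assembly

The construction in [Quinn 3, 6.8] starts with the realization $q\colon|\hat E|\to P$ of a contravariant functor $\hat E$ on the simplices of a locally finite complex $P$. Let $U_\sigma$ be the open star of $\sigma$. For any homology theory $T$ there are natural equivalences
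$$T(q)\xleftarrow{\ \simeq\ }\operatorname*{colim}_\sigma T(U_\sigma)\xrightarrow{\ \simeq\ }\operatorname*{colim}_\sigma T(\hat E(\sigma)\to\mathrm{pt}).$$
The first comes from excision and unions, since the $U_\sigma$ are the nonempty intersections of open stars of vertices. The second holds because the radial contraction of $U_\sigma$ to the barycenter is covered in $|\hat E|$. The same is true of the dual cone, which may therefore replace $U_\sigma$.

For $T=\mathbb K$, the right side is Quinn's homology and the resulting map to $\mathbb K(q)$ is his assembly. Naturality with respect to $\mathbb H\to\mathbb K$ identifies these with ours. The method of extending homology from polyhedra to ANRs is immaterial, since 6.1 applies to any extension satisfying the axioms.

### 6.4 Proof of the Characterization theorem

Let $T$ be the cofiber of the natural map. It is a homology theory. Call a control map *null* if $T$ vanishes on it. Maps to a point are null. If the identity of $p$ is homotopic to a morphism factoring through a null map, then $p$ is null.

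**Step 1. Fibrations over locally finite complexes are null.** Over the open star of a simplex, lifting a contraction deforms the fibration into one fiber. So open stars are null. The intersection of two open stars is an open star or empty. By excision and induction on their number, finite unions of open stars are null. The union axiom completes the step.

**Step 2. Fibrations over locally compact ANRs are null.** The components of $X$ are open and separable. So $X$ has the homotopy type of a locally finite complex $P$ [Milnor 1, Theorem 1]. Choose $g\colon X\to P$, $r\colon P\to X$ and a homotopy $1\simeq rg$. Lift it to a homotopy of the identity of $E$. The end of the lift factors through the pullback $r^*E\to P$, which is null by Step 1.

**Step 3. Stratified systems are null.** We first localize the neighborhood deformations. Let $W\subset X$ be open, and let $N$ be the set of points whose tracks under the deformation for $X_k$ lie in $W$. Then $N$ is an open neighborhood of $W\cap X_k$, and it deforms within $W$ into $W\cap X_k$. In particular $W\cap X_k$ is a retract of $N$ and hence an ANR, and $p|W$ is again a stratified system.

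Call an open set *good* if all its open subsets are null. By excision and unions, any union of good sets is good. Let $O$ be the largest good set, and suppose $Y=X-O$ is not empty.

By Baire's theorem there is a least $k$ such that $Y\cap X_k$ has nonempty interior in $Y$. Since $Y\cap X_{k-1}$ is closed and nowhere dense in $Y$, there is an open set $V\subset X-X_{k-1}$ with
$$\emptyset\ne V\cap Y\subset X_k.$$

Let $W\subset V$ be open, put $S=W\cap X_k$, and take $N$ as above. Over $S$ the map $p$ is a fibration, so $S$ is null by Step 2. The open sets $W-S$ and $N-S$ lie in $O$, so they are null. Excision for $W=N\cup(W-S)$ shows that $T(N)\to T(W)$ is an equivalence. Up to homotopy this map factors through $T(S)\simeq*$. So $W$ is null.

Thus $V$ is good, although it meets $Y$. This contradiction shows that $O=X$, and proves 6.1. ∎

### 6.5 Proof of the assembly isomorphism

Let $p$ be a stratified system of fibrations over a locally compact ANR $X$. Its restriction to each $X-C$ is one too, as noted in Step 3. By 5.2.1, 6.2.1 and 6.1, assembly is an equivalence for $X$ and for each $X-C$. It is therefore an equivalence
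$$\mathbb H(X,X-C)\simeq\mathbb K(X,X-C).$$
The inverse limit over $C$ is part (4) of Theorem 2.2.1. Parts (1)–(3) were proved in 5.3–5.4. ∎

## References

**Anderson, D. R.; Connolly, F. X.; Ferry, S. C.; Pedersen, E. K.** *Algebraic K-theory with continuous control at infinity*, J. Pure Appl. Algebra 94 (1994), 25–47.

**Anderson, D. R.; Connolly, F. X.; Munkholm, H. J.** *A comparison of continuously controlled and controlled K-theory*, arXiv:math/9409211.

**Bartels, A.** *Squeezing and higher algebraic K-theory*, K-Theory 28 (2003), 19–37.

**Bartels, A.; Lück, W.; Reich, H.** *The K-theoretic Farrell–Jones conjecture for hyperbolic groups*, Invent. Math. 172 (2008), 29–70.

**Cárdenas, M.; Pedersen, E. K.** *On the Karoubi filtration of a category*, K-Theory 12 (1997), 165–191.

**Carlsson, G.** *On the algebraic K-theory of infinite product categories*, K-Theory 9 (1995), 305–322.

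**Davis, J. F.; Lück, W.** *Spaces over a category and assembly maps in isomorphism conjectures in K- and L-theory*, K-Theory 15 (1998), 201–252.

**Efimov, A. I.** *K-theory and localizing invariants of large categories*, arXiv:2405.12169.

**Grayson, D.** *Higher algebraic K-theory II (after Daniel Quillen)*, Lecture Notes in Math. 551 (1976), 217–240.

**Kasprowski, D.; Winges, C.** *Shortening binary complexes and commutativity of K-theory with infinite products*, Trans. Amer. Math. Soc. Ser. B 7 (2020), 1–23; arXiv:1705.09116.

**Milnor, J.**
1. *On spaces having the homotopy type of a CW-complex*, Trans. Amer. Math. Soc. 90 (1959), 272–280.
2. *Introduction to algebraic K-theory*, Ann. of Math. Studies 72, Princeton, 1971.

**Pedersen, E. K.** *Controlled algebraic K-theory, a survey*, Contemp. Math. 258 (2000), 351–368.

**Pedersen, E. K.; Weibel, C.**
1. *A nonconnective delooping of algebraic K-theory*, Lecture Notes in Math. 1126 (1985), 166–181.
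2. *K-theory homology of spaces*, Lecture Notes in Math. 1370 (1989), 346–361.

**Quinn, F.**
1. *Ends of maps II*, Invent. Math. 68 (1982), 353–424.
2. *Geometric algebra*, Lecture Notes in Math. 1126 (1985), 182–198.
3. *Controlled K-theory I: Basic theory*, arXiv:math/0402396.

**Segal, G.** *Categories and cohomology theories*, Topology 13 (1974), 293–312.

**Waldhausen, F.** *Algebraic K-theory of spaces*, Lecture Notes in Math. 1126 (1985), 318–419.

**Weiss, M.** *Excision and restriction in controlled K-theory*, Forum Math. 14 (2002), 85–119.

**Weiss, M.; Williams, B.**
1. *Assembly*, London Math. Soc. Lecture Note Ser. 227 (1995), 332–352.
2. *Pro-excisive functors*, ibid., 353–364.
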